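\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,stmaryrd,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline{\Omega}_{#1}\mathsf{#2}}}
\newcommand{\Cl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\leJ}{\le_{\mathcal J}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}
\newcommand{\Ins}[1]{\langle\llbracket 1\le x^{#1}\rrbracket\rangle}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[Thm]{Example}

\begin{document}

\title{Short proofs on local countability of pseudovarieties}
\author{Claude}
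\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Kl\'ima proved that Mal'cev multiplication on the right
  by a locally finite pseudovariety preserves local countability
  exactly when that pseudovariety consists of nilpotent semigroups. We
  give a short proof, in which one pseudovariety of locally testable
  semigroups replaces their three constructions. We also give short
  proofs of their other two principal results: a generation theorem
  for profinite semigroups with finitely many regular \Cl J-classes,
  and the fact that $n=1$ is the only exponent for which the finite
  ordered monoids satisfying $1\le x^n$ generate a locally countable
  pseudovariety. Apart from basic semigroup theory, the three proofs
  rely only on Higman's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Many natural classes of regular languages are described by
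pseudovarieties of finite semigroups. Over a fixed alphabet, such a
class is a Boolean algebra whose Stone dual is a relatively free
profinite semigroup, and the size of this semigroup is a first measure
of the complexity of the class. The pseudovariety is locally finite if
these semigroups are all finite, and locally countable if they are all
countable. The classical example with the second property but not the
first is the pseudovariety of \Cl J-trivial semigroups \cite{A91}.

By a theorem of Brown \cite{Brown}, the Mal'cev product of two locally
finite pseudovarieties is locally finite. Almeida and Kl\'ima
\cite{AK}, who began the systematic study of local countability, found
that little of this survives in the countable setting. For a locally
finite \pv W, the operator $\pv V\mapsto\pv V\malcev\pv W$ preserves
local countability if and only if all members of \pv W are nilpotent.
Their proof goes through the atoms of the lattice of pseudovarieties.
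Semilattices are handled by a profinite Rees matrix construction. Left
zero semigroups and groups of prime exponent each need a sequence of
semigroups given by presentations, normal forms for their elements,
and an induction on the alphabet that uses factorization properties of
pseudowords.

The main aim of this paper is to prove that theorem directly. We do the
same for the other two principal results of \cite{AK}. No result of
\cite{AK} is assumed, and the ideas borrowed from it are indicated
where they appear. Statement numbers and open questions are quoted from
its arXiv version.

The paper is arranged as follows. After fixing notation in
Section~\ref{sec:prelims}, we record in Section~\ref{sec:small} a
counting principle for families of languages that depend monotonically
on a word. Section~\ref{sec:malcev} treats the Mal'cev product. We use
a pattern with a marked letter and one monotone condition on each side
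of it. Together the two conditions encode an arbitrary set of positive
integers, whereas any non-nilpotent semigroup can be used to keep them
from interacting. In this way a single pseudovariety serves as a
counterexample for all \pv W. In Section~\ref{sec:regular}, a
compactness argument takes the place of the Factorization Forest
Theorem in the study of profinite semigroups with finitely many regular
\Cl J-classes. Section~\ref{sec:powers} deals with the inequality
$1\le x^n$. One parity argument covers all $n\ge2$, including the case
$n=2$, which is only outlined in the arXiv version of \cite{AK}. Each
of the last two sections ends with the answer to a question left open
there.

\section{Preliminaries}
\label{sec:prelims}

The facts about semigroups recalled here can be found in
\cite{A94,RS}. Alphabets are finite. We write $E(S)$ for the set of
idempotents of a semigroup $S$, and $S^1$ for $S$ with a new, isolated
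identity element. A finite semigroup is \emph{nilpotent} if its only
idempotent is a zero. The pseudovarieties of all finite semigroups and
of the nilpotent ones are denoted \pv S and \pv N. The \emph{Mal'cev
product} $\pv V\malcev\pv W$ is generated by the finite semigroups $S$
that have a homomorphism $\pi$ onto some $T\in\pv W$ with
$\pi^{-1}(e)\in\pv V$ for all $e\in E(T)$.

A \emph{pro-\pv V semigroup} is a closed subsemigroup of a product of
members of \pv V. The free one over an alphabet $C$ is denoted \Om CV,
and the elements of \Om CS are called \emph{pseudowords}. If \pv V is
generated by a class \Cl C, then \Om CV is obtained from \Om CS by
identifying the pseudowords that no continuous homomorphism into a
member of \Cl C distinguishes. We call \pv V \emph{locally countable}
if every topologically finitely generated pro-\pv V semigroup is
countable or, equivalently, if every \Om CV is countable.

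Each $u\in(\Om CS)^1$ is the limit of a sequence of words. Given a
regular language $L\subseteq C^*$, the sequence eventually lies in $L$
if $u$ is in the closure $\overline L$, and it eventually avoids $L$
otherwise.

Let $S$ be a profinite semigroup. We write $s\leJ t$, and call $t$ a
\emph{factor} of $s$, if $s\in S^1tS^1$. The idempotent in the closed
subsemigroup generated by $s$ is $s^\omega$. The \emph{regular}
elements are those that are \Cl J-equivalent to an idempotent; each of
them is \Cl R-equivalent to an idempotent and \Cl L-equivalent to an
idempotent. The semigroup $S$ is \emph{stable}: $s\leJ st$ implies
$s\mathrel{\Cl R}st$, and dually. By Green's lemma, if $e\in E(S)$ and
$e\mathrel{\Cl R}s$, then the \Cl H-class $H_s$ equals $H_es$, where
$H_e$ is the maximal subgroup at $e$, which is compact.

In a quasi-ordered set, $\up x$ and $\down x$ denote the sets of
elements above and below $x$. A \emph{well quasi-order} is one in which
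every upward closed set is a finite union of sets $\up x$. Unless
stated otherwise, $C^*$ carries the \emph{subword order}, in which
$x\le y$ if $x$ is obtained from $y$ by deleting letters. Higman's
lemma \cite{Higman} states that this is a well quasi-order. The
languages $\up x$ and $\down x$ are regular.

\section{Small families of languages}
\label{sec:small}

Let \Cl F be a family of regular languages over $C$. The \emph{trace}
of $u\in(\Om CS)^1$ on \Cl F is the set
$\{L\in\Cl F:u\in\overline L\}$. We call \Cl F \emph{small} if only
countably many traces occur.

\begin{Lemma}
  \label{l:small}
  The following families of regular languages are small:
  \begin{enumerate}[(i)]
  \item the Boolean algebra generated by finitely many small families;
  \item a family $(L_x)$ indexed by a countable well quasi-ordered set,
    such that $x\mapsto L_x$ preserves or reverses the order.
  \end{enumerate}
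\end{Lemma}

\begin{proof}
  In (i), the traces of $u$ on the given families determine its trace
  on the Boolean algebra. In (ii), the set
  $\{x:u\in\overline{L_x}\}$ or its complement is upward closed. There
  are countably many upward closed sets, since each is determined by
  finitely many elements.
\end{proof}

\section{Mal'cev products}
\label{sec:malcev}

This section is devoted to the following result, which is
\cite[Corollary~8.4]{AK}.

\begin{Thm}
  \label{t:malcev}
  For a locally finite pseudovariety \pv W, the operator
  $\pv V\mapsto\pv V\malcev\pv W$ preserves local countability if and
  only if\/ $\pv W\subseteq\pv N$.
\end{Thm}

Comparing the lengths of adjacent runs of letters, and counting by
means of Higman's lemma, are ideas from \cite[Section~9]{AK}. What is
new is the choice of languages and the notion of a thin set.

\subsection{The construction}

Let $A=\{a,b,c\}$. For $k\ge1$, put
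\[
  B_k=\{b^j:0\le j\le k\},\qquad I_k=A^*\,a^k\,c\,B_k\,a\,A^*,
\]
and let $\eta_k:A^+\to S_k$ be the syntactic homomorphism of the
regular language $I_k$.

\begin{Lemma}
  \label{l:uncountable}
  A pseudovariety containing every $S_k$ is not locally countable.
\end{Lemma}

\begin{proof}
  For a set $N$ of positive integers, consider the words
  \[
    w_{N,m}=\Bigl(\prod_{n\in N,\ n\le m}a^ncb^n\Bigr)a,
  \]
  with the factors in increasing order of $n$. The letter $c$ of the
  factor $a^ncb^n$ is preceded by $a^k$ exactly when $n\ge k$, and is
  followed by a word of $B_ka$ exactly when $n\le k$. So, for $m\ge k$,
  we have $w_{N,m}\in I_k$ if and only if $k\in N$.

  Let $s_N$ be a cluster point, as $m\to\infty$, of the images of these
  words in $\prod_kS_k$. Its $k$th component lies in $\eta_k(I_k)$ if
  and only if $k\in N$. Hence the $s_N$ are uncountably many distinct
  elements of the closed subsemigroup generated by the images of $a$,
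  $b$ and $c$.
\end{proof}

Call a subset of $A^+$ \emph{thin} if it is disjoint from at least one
of the languages
\[
  a^+,\qquad a^*cb^*,\qquad b^+.
\]
Let \pv U be the pseudovariety generated by the semigroups $\eta_k(K)$,
where $k\ge1$ and $K$ is a thin subsemigroup of $A^+$.

\begin{Prop}
  \label{p:product}
  If\/ $\pv W\not\subseteq\pv N$, then $\pv U\malcev\pv W$ is not
  locally countable.
\end{Prop}

\begin{proof}
  Take $T\in\pv W\setminus\pv N$. There is a homomorphism
  $\theta:A^+\to T$ all of whose fibers are thin. Indeed, if $T$ has
  distinct idempotents $e$ and $f$, send $a$ and $c$ to $e$, and $b$ to
  $f$; then no fiber meets both $a^+$ and $b^+$. If $T$ has a single
  idempotent $e$, then its minimum ideal is a group, which has an
  element $g\ne e$ because $e$ is not a zero. Send $a$ and $b$ to $e$,
  and $c$ to $g$; then no fiber meets both $a^+$ and $a^*cb^*$.

  Let $R$ be the image of $(\eta_k,\theta):A^+\to S_k\times T$. Under
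  the projection of $R$ onto $\theta(A^+)$, the preimage of an
  idempotent $e$ is isomorphic to $\eta_k(\theta^{-1}(e))\in\pv U$. So
  $R$ and its quotient $S_k$ belong to $\pv U\malcev\pv W$, and
  Lemma~\ref{l:uncountable} applies.
\end{proof}

\subsection{Local countability of \texorpdfstring{\pv U}{U}}

Thinness ensures that, after a substitution, one of the two conditions
around each letter $c$ can be checked by looking at a single adjacent
letter.

\begin{Lemma}
  \label{l:thin}
  Let $D$ be an alphabet and let $\Cl F_D$ consist of all languages
  $\varphi^{-1}(I_k)$, where $k\ge1$ and $\varphi:D^*\to A^*$ is a
  homomorphism such that $\varphi(D)$ is a thin subset of $A^+$. Then
  $\Cl F_D$ is small.
\end{Lemma}

\begin{proof}
  Call \emph{plain} the finitely many languages $D^*$, $D^*Z$ and
  $ZD^*$, with $Z\subseteq D$ possibly empty. Given $k$ and $\varphi$,
  let $X$ and $Y$ be the sets of letters that $\varphi$ maps into $a^+$
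  and $b^+$, respectively. Locating the letter $c$ of the pattern, we
  see that $\varphi^{-1}(I_k)$ is the union, over all $d\in D$ and all
  factorizations $\varphi(d)=sct$, of the languages $PdQ$, where
  \[
    P=\{u\in D^*:\varphi(u)s\in A^*a^k\},\qquad
    Q=\{v\in D^*:t\varphi(v)\in B_kaA^*\}.
  \]
  Note that $P=D^*P$ and $Q=QD^*$.

  Suppose that $P$ is not plain. Then it does not contain the empty
  word, so each of its words has a suffix $zx\in P$ with $z\in D$ and
  $x\notin P$. This makes $\varphi(x)s$ a proper suffix of $a^k$, so
  that $s\in a^*$, $x\in X^*$ and $|x|<k$. Inserting letters of $X$
  into $x$ keeps $zx$ in $P$. Hence $P$ is a finite union of languages
  $D^*z(X^*\cap\up x)$. Moreover $X\ne\emptyset$, since $P$ is not
  plain.

  Suppose that $Q$ is not plain. Then each of its words has a prefix
  $xz\in Q$ with $z\in D$ and $x\notin Q$. This makes $t\varphi(x)$ a
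  proper prefix of a word of $B_ka$, so that $t\in b^*$, $x\in Y^*$ and
  $|x|\le k$. Deleting letters from $x$ keeps $xz$ in $Q$. Hence $Q$ is
  a finite union of languages $(\down x)zD^*$. Moreover
  $Y\ne\emptyset$, since $Q$ is not plain.

  If neither $P$ nor $Q$ were plain, then $\varphi(D)$ would meet
  $a^+$, $a^*cb^*$ and $b^+$. So at least one of them is plain, and
  $\varphi^{-1}(I_k)$ is a finite union of languages of the forms
  \[
    P_0\,d\,Q_0,\qquad
    D^*z\,(X^*\cap\up x)\,d\,Q_0,\qquad
    P_0\,d\,(\down x)\,zD^*,
  \]
  with $P_0$ and $Q_0$ plain. The parameters $P_0,Q_0,X,d,z$ range over
  a finite set depending only on $D$. Once they are fixed, each
  expression is an order preserving or order reversing function of
  $x\in D^*$. It remains to apply Higman's lemma and
  Lemma~\ref{l:small}.
\end{proof}

\begin{Prop}
  \label{p:U}
  For every alphabet $C$, the semigroup \Om CU is countable.
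\end{Prop}

\begin{proof}
  Let $D$ be obtained from $C$ by adding two letters $\lend$ and
  $\rend$. By Lemma~\ref{l:thin}, it is enough to show that, if
  $u,v\in\Om CS$ have different images in \Om CU, then $\lend u\rend$
  and $\lend v\rend$ have different traces on $\Cl F_D$.

  Choose $k$, a thin subsemigroup $K$, and a continuous homomorphism
  $\psi:\Om CS\to\eta_k(K)$ with $\psi(u)\ne\psi(v)$. Lift its
  restriction to $C^+$ to a homomorphism $\varphi:C^+\to K$. As
  $\eta_k$ is syntactic, after possibly exchanging $u$ and $v$ there
  are $p,q\in A^*$ such that $pwq\in I_k$ whenever $\eta_k(w)=\psi(u)$,
  and $pwq\notin I_k$ whenever $\eta_k(w)=\psi(v)$. Extend $\varphi$ to
  $D^*$ by $\varphi(\lend)=ccp$ and $\varphi(\rend)=qcc$. These two
  words contain $cc$, so $\varphi(D)$ is thin. Adding letters $c$ at
  the ends of a word does not affect its membership in $I_k$. Thus the
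  closure of $\varphi^{-1}(I_k)$ contains $\lend u\rend$ but not
  $\lend v\rend$.
\end{proof}

For the remaining implication of the theorem we cut words into blocks,
as in \cite[Theorem~8.1]{AK}.

\begin{proof}[Proof of Theorem~\ref{t:malcev}]
  The condition $\pv W\subseteq\pv N$ is necessary by
  Propositions~\ref{p:product} and~\ref{p:U}. Assume that it holds, let
  \pv V be locally countable, and let $C$ be an alphabet. Since \Om CW
  is finite and nilpotent, there is $m\ge1$ such that all words of
  length at least $m$ are zero in it. Regard the set $B$ of words
  $w\in C^+$ with $m\le|w|<2m$ as an alphabet, and let
  $\iota:\Om BS\to\Om CS$ be the induced continuous homomorphism. Its
  image is closed and contains all words of length at least $m$, so it
  has finite complement.

  Let $\pi:S\to T$ be as in the definition of $\pv V\malcev\pv W$. For
  each continuous homomorphism $\psi:\Om CS\to S$, the composite
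  $\psi\circ\iota$ takes its values in $\pi^{-1}(0)\in\pv V$. Therefore
  the image of $\iota(u)$ in
  $\overline\Omega_C(\pv V\malcev\pv W)$ depends only on the image of
  $u$ in the countable semigroup \Om BV. It follows that
  $\overline\Omega_C(\pv V\malcev\pv W)$ is countable.
\end{proof}

The languages $I_k$ are locally testable, so the members of \pv U are
aperiodic and of dot depth at most one. Thus \pv U also witnesses the
more precise statements \cite[Theorems~9.3 and~9.9]{AK}. To obtain
\cite[Theorem~8.3]{AK}, take any finite non-nilpotent $T$ and the
homomorphism $\theta$ of Proposition~\ref{p:product}. The closure of
the image of $A^+$ in $T\times\prod_kS_k$ is uncountable, while its
fibers over the idempotents of $\theta(A^+)$ are pro-\pv U.

\section{Algebraic generation of profinite semigroups}
\label{sec:regular}

Throughout this section, $S$ is a profinite semigroup with finitely
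many regular \Cl J-classes, and $A$ is a finite subset that generates a
dense subsemigroup $\langle A\rangle$. As in \cite[Section~6]{AK}, we
work with a finite quotient that separates these classes.

\begin{Lemma}
  \label{l:reflect}
  There is a continuous homomorphism $\varphi$ from $S$ onto a finite
  semigroup such that, for $e\in E(S)$ and $s\in S$, the relation
  $\varphi(e)\leJ\varphi(s)$ implies $e\leJ s$.
\end{Lemma}

\begin{proof}
  If $e$ lies outside the closed set $S^1fS^1$, then the same holds in
  some finite quotient. Applying this to representatives of the regular
  \Cl J-classes, we find $\varphi$ such that idempotents with the same
  image are \Cl J-equivalent. Now, if $\varphi(e)=\varphi(psq)$ with
  $p,q\in S^1$, then $e$ and $(psq)^\omega$ have the same image, whence
  $e\mathrel{\Cl J}(psq)^\omega\leJ s$.
\end{proof}

The next statement combines \cite[Theorem~6.6 and Corollary~6.7]{AK}.
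Cutting a word at its first entry into an ideal is a familiar step in
arguments with Green's relations (see, for instance, \cite{Kuf}). The
idea of placing a word between two idempotents comes from \cite{AK}.

\begin{Thm}
  \label{t:regular}
  Every element of $S$ is a finite product of elements of $A$ and group
  elements. If there are only countably many group elements, then every
  element is a finite product of elements of $A\cup E(S)$, and $S$ is
  countable.
\end{Thm}

\begin{proof}
  Fix $\varphi$ as in Lemma~\ref{l:reflect}. We first show that the
  subsemigroup $P$ generated by $A$ and the regular elements is all of
  $S$. Otherwise, choose $s\in S\setminus P$ with $\varphi(s)$ maximal
  for $\leJ$. Let $F$ be the set of factors of $s$ in $S\setminus P$.
  By maximality, $F$ is contained in the clopen ideal
  $I=\{t\in S:\varphi(t)\leJ\varphi(s)\}$.

  Every $t\in I$ has a factorization
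  \[
    t=uav,\qquad u\in S^1\setminus I,\quad a\in A,\quad
    ua\in I,\quad v\in S^1.
  \]
  Indeed, the elements with such a factorization form a compact set.
  Taking shortest prefixes in $I$ shows that this set contains
  $I\cap\langle A\rangle$, which is dense in $I$. If $t\in F$, then $u$
  is $1$ or a factor of $s$ outside $F$, so $ua\in P$ and therefore
  $v\in F$. Thus $F\subseteq IF$.

  We obtain a sequence $s=s_0,s_1,\ldots$ with $s_m\in Is_n$ for
  $m<n$. Let $t$ be a cluster point. As $I$ is compact, $s_m\in It$ for
  all $m$, and hence $t=qt$ for some $q\in I$. Then $t=q^\omega t$, so
  the idempotent $q^\omega\in I$ is a factor of $s$.
  Lemma~\ref{l:reflect} gives $q^\omega\leJ s$. So $s$ is regular,
  contrary to $s\notin P$.

  It remains to factorize a regular element $s$. Choose idempotents
  with $e\mathrel{\Cl R}s\mathrel{\Cl L}f$. The set
  $O=\{w\in S:\varphi(ewf)=\varphi(s)\}$ is open and contains $s$. For
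  $w\in O$, Lemma~\ref{l:reflect} gives $e,f\leJ ewf$, so
  $ewf\in H_s$ by stability. Taking $w\in O\cap\langle A\rangle$, we
  get $s\in H_ewf$ from Green's lemma. This proves the first assertion.

  If there are countably many group elements, then $H_e$ is a countable
  compact group, so it is finite by Baire's theorem. Then $H_s$ is
  finite, and $\{w\in O:ewf=s\}$ is a nonempty open set. It therefore
  meets $\langle A\rangle$, which proves the second assertion.
\end{proof}

When $E(S)$ is finite, continuity of the $\omega$-power shows that each
idempotent has the form $w^\omega$ with $w\in\langle A\rangle$. The
abstract of \cite{AK} phrases the theorem in terms of $\omega$-powers
without this restriction. It has to be read in the sense of the
statement in the body of that paper, which is the one proved above, as
the following example shows. The example also gives a negative answer
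to the question at the end of \cite[Section~7]{AK}.

\begin{eg}
  Let \pv K be the pseudovariety of finite semigroups whose idempotents
  are left zeros. The semigroup \Om{\{a,b\}}K consists of the nonempty
  finite words and the right infinite words, the latter being left
  zeros \cite[Section~3.7]{A94}. Put $\mathbf x=aba^2ba^3b\cdots$ and
  identify two words if they share a finite prefix that is not a factor
  of $\mathbf x$. This congruence is the intersection over $n$ of the
  open congruences that also identify words with a common prefix of
  length $n$. So the quotient $S$ is pro-\pv K, and it has one regular
  \Cl J-class. It is countable, because an infinite word whose finite
  prefixes are all factors of $\mathbf x$ either has at most one $b$ or
  is a suffix of $\mathbf x$.

  From a finite subset $G$ of \Om{\{a,b\}}K, multiplication and
  $\omega$-power produce only finite words, ultimately periodic words,
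  and infinite words with a suffix in $G$. Since $\mathbf x$ is not
  ultimately periodic, some suffix of $\mathbf x$ is missed, and that
  suffix is alone in its class. Hence no finite set generates $S$ under
  these two operations.
\end{eg}

\section{The inequality \texorpdfstring{$1\le x^n$}{1 <= xn}}
\label{sec:powers}

Let $\Ins n$ be the pseudovariety generated, forgetting the order, by
the finite ordered monoids that satisfy $1\le x^n$. The following is
the principal result of \cite[Section~10]{AK}.

\begin{Thm}
  \label{t:powers}
  The pseudovariety $\Ins n$ is locally countable for $n=1$ and for no
  $n\ge2$. The pseudovariety of finite aperiodic semigroups with
  commuting idempotents is not locally countable.
\end{Thm}

Following \cite{AK}, we use partial bijections associated with the
Prouhet-Thue-Morse substitution $\mu(0)=01$, $\mu(1)=10$. Put
$L_k=\mu^k(\{0,1\}^*)$. The words $\mu^k(0)$ and $\mu^k(1)$ differ in
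every position, so $L_k$ is invariant under exchanging the two letters.
The simplification comes from applying the classical parity argument
for Thue's theorem on overlaps \cite{Thue,AS} to the whole of $L_k$,
instead of quoting that theorem. A similar divisibility property of the
language $(abcacb)^*$ is used in \cite{AKins}.

\begin{Lemma}
  \label{l:overlap}
  Let $x_0x_1\cdots x_{2d}$, with $d\ge1$, be a factor of a word of
  $L_k$ such that $x_i=x_{i+d}$ for $0\le i\le d$. Then $2^k$ divides
  $d$.
\end{Lemma}

\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial. Let the factor
  occur in $\mu(w)$, with $w\in L_{k-1}$. Suppose that $d$ is odd. For
  each $i<d$, the equal words $x_ix_{i+1}$ and $x_{i+d}x_{i+d+1}$ start
  at positions of opposite parity, so one of them is the image of a
  letter, and $x_i\ne x_{i+1}$. Then $x_0\ne x_d$, a contradiction.

  So $d$ is even. Reading every other letter of $\mu(w)$ gives $w$,
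  possibly with the two letters exchanged. Hence
  $x_0x_2\cdots x_{2d}$ is a factor of a word of $L_{k-1}$, and
  $2^{k-1}$ divides $d/2$ by induction.
\end{proof}

For $k\ge1$, define a digraph $G_k$ on the vertex set
$\mathbb Z/2^k\mathbb Z\times\{0,1\}$. For each of the two words
$y_0\cdots y_{2^k-1}\in\{\mu^k(0),\mu^k(1)\}$, take the path
\[
  (0,y_0)\to(1,y_1)\to\cdots\to(2^k-1,y_{2^k-1}).
\]
These two paths are disjoint. Add the four edges that lead from the end
of either path to the beginning of either path. Along any walk in
$G_k$, the second coordinates then spell a factor of a word of $L_k$.

Label the edge $(i,x)\to(i+1,y)$ by the letter $a_{y-x}$ of the
alphabet $\{a_{-1},a_0,a_1\}$. Taking differences in this way is a
standard means of passing from overlaps to squares. The letter $a_j$
acts on the vertices by a restriction of the translation
$(i,x)\mapsto(i+1,x+j)$. Let $M_k$ be the monoid generated by these
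three partial bijections. Up to the names of the letters, $G_1$ and
$G_2$ are among the digraphs obtained by folding at the end of
\cite{AK}.

\begin{Lemma}
  \label{l:square}
  Each element of $M_k$ is a partial identity or has empty square.
\end{Lemma}

\begin{proof}
  Let $u=a_{j_1}\cdots a_{j_d}$, with $d\ge1$, and put
  $\sigma=j_1+\cdots+j_d$. Suppose that $u^2$ labels a walk, with
  second coordinates $x_0,\ldots,x_{2d}$. Then $x_{i+d}-x_i=\sigma$ for
  $0\le i\le d$. From $2\sigma=x_{2d}-x_0\in\{-1,0,1\}$ we get
  $\sigma=0$, and so $2^k$ divides $d$ by Lemma~\ref{l:overlap}. Thus
  $u$ acts by a restriction of the translation by $(d,\sigma)=(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:powers}]
  Order $M_k$ by reverse inclusion. By Lemma~\ref{l:square}, it
  satisfies $x^3=x^2$ and $1\le x^n$ for all $n\ge2$, and its
  idempotents commute. For the negative assertions, it is therefore
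  enough to show that the three letters generate an uncountable closed
  subsemigroup of $\prod_kM_k$.

  Let $t_0t_1\cdots=0110\cdots$ be the infinite word fixed by $\mu$
  that starts with $0$. For each $k$, it is a product of blocks
  $\mu^k(0)$ and $\mu^k(1)$. So the word
  $w_m=a_{t_1-t_0}\cdots a_{t_m-t_{m-1}}$ sends $(0,0)$ to $(m,t_m)$ in
  every $G_k$. Given a $2$-adic integer $\alpha$, choose positive
  integers $m_j$ converging to it, and let $s_\alpha$ be a cluster
  point of the images of the $w_{m_j}$ in $\prod_kM_k$. The $k$th
  component of $s_\alpha$ sends $(0,0)$ to a vertex with first
  coordinate $\alpha\bmod2^k$. Hence the uncountably many elements
  $s_\alpha$ are distinct.

  Finally, let $\psi:C^*\to M$ be a homomorphism into a finite ordered
  monoid satisfying $1\le x$. It is order preserving for the subword
  order. By Higman's lemma, each $\psi^{-1}(\up s)$ is a finite union
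  of languages $\up x$, so each fiber of $\psi$ is a Boolean
  combination of such languages. Therefore the trace of a pseudoword on
  the family $(\up x)_{x\in C^*}$ determines its image in
  $\overline\Omega_C\Ins{}$. That family is small by
  Lemma~\ref{l:small}.
\end{proof}

The larger pseudovarieties of block groups in
\cite[Corollary~10.9]{AK} fail to be locally countable by inclusion. We
close with two observations on the number of generators, neither of
which is needed above.

For $n\ge3$, two generators suffice, as was shown in \cite[Lemma~10.6
and Theorem~10.8]{AK}. This also follows quickly from
Lemma~\ref{l:overlap}. The digraph used there consists of two circuits
labeled $\mu^k(0)$ and $\mu^k(1)$, glued at a base vertex, on which the
letters act as partial bijections. Define the level of a vertex to be
its distance from the base vertex, modulo $2^k$. From each level leaves
exactly one edge with each label. If $u$ is nonempty and $u^3$ labels a
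walk, then $2^k$ divides $|u|$. In that case, whenever $q\cdot u^2$ is
defined, the vertices $q$ and $q\cdot u$ have the same level and a
common outgoing label, so they coincide. Hence the transition monoid
satisfies $x^4=x^3$ and $1\le x^3$. The word $t_0\cdots t_{m-1}$ leads
from the base vertex to level $m$, so the same $2$-adic argument gives
uncountability.

For $n=2$, three generators are necessary. Ehrenfeucht, Haussler and
Rozenberg \cite{EHR} proved that, if $Y\subseteq C^+$ is finite and
every sufficiently long word has a factor in $Y$, then repeated
insertion of words of $Y$ defines a well quasi-order on $C^*$ whose
upward closed sets are regular. This applies to $C=\{0,1\}$ and
$Y=\{00,11,0101,1010\}$. Since $Y$ consists of squares, the last
paragraph of the proof of Theorem~\ref{t:powers}, with this order in
place of the subword order, shows that $\overline\Omega_C\Ins2$ is
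countable. This settles the first of the two cases left open at the end
of \cite{AK}. We do not treat the second, which concerns the
pseudovariety $(\pv{BG})_2$ of \cite{AKins}.

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{The ubiquitous
  Prouhet-Thue-Morse sequence}, Sequences and their applications
  (Singapore, 1998), Springer, London, 1999, pp.~1--16.

\bibitem{A91} J. Almeida, \emph{Implicit operations on finite
  \Cl J-trivial semigroups and a conjecture of I.~Simon}, J. Pure Appl.
  Algebra \textbf{69} (1991), 205--218.

\bibitem{A94} J. Almeida, \emph{Finite semigroups and universal
  algebra}, World Scientific, Singapore, 1994.

\bibitem{AKins} J. Almeida and O. Kl\'ima, \emph{On the insertion of
  $n$-powers}, Discrete Math. Theor. Comput. Sci. \textbf{21} (2019),
  no.~3, Paper~5.

\bibitem{AK} J. Almeida and O. Kl\'ima, \emph{Locally countable
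  pseudovarieties}, Publ. Mat. \textbf{67} (2023), 127--172;
  arXiv:1909.04987.

\bibitem{Brown} T. C. Brown, \emph{An interesting combinatorial method
  in the theory of locally finite semigroups}, Pacific J. Math.
  \textbf{36} (1971), 285--289.

\bibitem{EHR} A. Ehrenfeucht, D. Haussler, and G. Rozenberg, \emph{On
  regularity of context-free languages}, Theoret. Comput. Sci.
  \textbf{27} (1983), 311--332.

\bibitem{Higman} G. Higman, \emph{Ordering by divisibility in abstract
  algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{Kuf} M. Kufleitner, \emph{A proof of the Factorization Forest
  Theorem}, 2007, arXiv:0710.5130.

\bibitem{RS} J. Rhodes and B. Steinberg, \emph{The $q$-theory of finite
  semigroups}, Springer, New York, 2009.

\bibitem{Thue} A. Thue, \emph{\"Uber die gegenseitige Lage gleicher
  Teile gewisser Zeichenreihen}, Kra. Vidensk. Selsk. Skrifter, I. Mat.
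  Nat. Kl. (1912), no.~1, 1--67.

\end{thebibliography}

\end{document}
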